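# The Griffiths singularity of a ferromagnet in a tuneable random field

Claude

*Autonomous unpublished manuscript*

**A diluted ferromagnet contains rare, fully occupied regions that order locally above its Curie temperature $T_C$. Silevitch *et al.* found that the susceptibility of such a magnet has a cusp above $T_C$ as a function of a tuneable random field, and attributed it to a Griffiths singularity.[1,2] Neither the existence nor the form of a Griffiths singularity in the random-field amplitude has, to our knowledge, been established. Here we settle both questions for the diluted nearest-neighbour Ising ferromagnet, in every dimension $d\ge2$ and at every temperature above $T_C$. For bounded, independent, symmetric fields the singularity exists precisely up to the Curie point of the undiluted magnet. It is not a cusp: the susceptibility is infinitely differentiable, but its Taylor series diverges factorially. An exact leading-order formula shows that independent symmetric fields produce a cusp if and only if their distribution has a Lorentzian tail.**

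In LiHo$_x$Y$_{1-x}$F$_4$, a transverse field $H_t$ acts through the off-diagonal dipolar coupling to create a longitudinal random field proportional to $H_t$.[3,4] Near $T_C$, the measurements of ref. 1 follow

$$\chi'=\frac{C}{\alpha'\mu_B|H_t|+(T-T_C)+\gamma'\Gamma},\qquad \Gamma\propto H_t^2. \tag{1}$$

Perturbation theory gives only even powers of $H_t$, so the term $|H_t|$ was ascribed to rare fluctuations. This interpretation has remained a postulate.[5]

Existing theory covers only part of the problem. Griffiths and Sütő proved non-analyticity in a *uniform* field,[2,6] and heuristic arguments suggest a weak, essential singularity there.[7,8] Proofs of smoothness or of exponential decay of correlations need the strong couplings to be sufficiently rare, and so reach only part of the Griffiths phase.[9–12] Ding, Song and Sun obtained exponential decay in arbitrary fields above the Curie point of the undiluted magnet.[13] We treat the whole interval down to $T_C$, the region that the experiment probes.

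Each site of $\mathbb Z^d$ is occupied ($n_i=1$) independently with probability $x\in(0,1)$. Put $s_i=n_i\sigma_i$ with $\sigma_i=\pm1$. In a cube $\Lambda$ with free boundary, a configuration has weight

$$\exp\Big(K\sum_{\langle ij\rangle}s_is_j+\varepsilon\sum_i h_is_i\Big),\qquad K=J/T>0,$$

where $\varepsilon$ plays the part of $H_t/T$. Brackets denote thermal averages and $\mathbb E$ the disorder average. The susceptibility, multiplied by $T$, is

$$\chi(\varepsilon)=\lim_{\Lambda\uparrow\mathbb Z^d}\sum_j\mathbb E\langle s_0;s_j\rangle .$$

Let $G(i,j)$ be the infinite-volume value of $\langle s_is_j\rangle$ at $\varepsilon=0$, and put $\chi_{\rm loc}=\sum_jG(0,j)$. As in the experiment, the Curie point is defined by the divergence of the response: $T_C=\inf\{T:\chi(0)<\infty\}$. The Curie point at $x=1$ is denoted $T_G$.

**Theorem 1.** *If $\chi(0)<\infty$, then $\mathbb E\,G(0,z)$ decays exponentially in $|z|$. Moreover, $T_C<T_G$.*

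Without disorder, the decay follows from the Simon–Lieb inequality.[14] With disorder, the two factors in that inequality are positively correlated, so its average does not factorize. We instead split the correlation at a point where the factors are *negatively* correlated (see *Methods*). This removes any restriction on the dilution.

**Theorem 2.** *Let $T>T_C$.*

*(a) Suppose $\sup_i\mathbb E|h_i|^m<\infty$ for every $m$. The fields may depend in any way on each other and on the dilution. Then $\chi$ is even and infinitely differentiable in $\varepsilon$.*

*(b) Suppose the $h_i$ are independent copies of a symmetric variable $h$, independent of the dilution. No moments are required. With $\mu(\varepsilon)=\mathbb E\tanh^2(\varepsilon h)$,*

$$\chi(\varepsilon)=\chi(0)-\mu(\varepsilon)\,\mathbb E\chi_{\rm loc}^2+O(\mu(\varepsilon)^2). \tag{2}$$

*In particular, $\chi(0)-\chi(\varepsilon)$ has exact order $|\varepsilon|$ as $\varepsilon\to0$ if and only if $\mathbb P(|h|>y)$ has exact order $1/y$ as $y\to\infty$.*

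Part (a) includes the field that dilution itself generates, $h_i=\sum_jv_{ij}(n_j-x)$, where $v$ is the off-diagonal dipolar kernel in three dimensions. This kernel is square-summable, so $h_i$ is sub-Gaussian by Hoeffding's inequality. Such fields give no term in $|\varepsilon|$ at any temperature above $T_C$.

Part (b) gives the exact counterpart of Eq. (1):

$$\frac1{\chi(\varepsilon)}=\frac1{\chi(0)}+\frac{\mathbb E\chi_{\rm loc}^2}{(\mathbb E\chi_{\rm loc})^2}\,\mu(\varepsilon)+O(\mu^2).$$

For finite variance, $\mu\sim\varepsilon^2\mathbb Eh^2$. If instead $\mathbb P(|h|>y)\sim A/y$, then $\mu\sim A|\varepsilon|\int_0^\infty y^{-2}\tanh^2y\,dy$, and the linear term of Eq. (1) appears with an explicit coefficient.

The rare regions nevertheless do make the response singular.

**Theorem 3.** *Let $T>T_C$, and let the fields be as in Theorem 2(b), with $h$ bounded and not identically zero. The Taylor series of $\chi$ at $\varepsilon=0$ is $\sum_k(-1)^kc_k\varepsilon^{2k}$ with $c_k\ge0$, and $\chi$ is analytic at $0$ if and only if $T>T_G$. For $T_C<T<T_G$ there are constants $c,C>0$ such that, for all large odd $k$,*

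$$(ck)^{2k}\le c_k\le\big(Ck\log^{2d}k\big)^{2k}. \tag{3}$$

*Furthermore, for $T_C<T\le T_G$ and any fields allowed in Theorem 2(a), replacing $h_i$ by $h_i+\lambda$ gives a Taylor series with zero radius of convergence for almost every real $\lambda$.*

Equation (3) fixes the order of growth, $\log c_k\sim2k\log k$ along odd $k$. This is the growth associated with an essential singularity of the type $e^{-\mathrm{const}/|\varepsilon|}$. The last statement covers the dilution-generated field for almost every tilt $\lambda$ of the applied field.

These theorems concern a classical, short-range magnet in equilibrium. They do not treat dipolar spin–spin couplings, the quantum term $\Gamma$, or the point $T=T_C$. Nor do we prove that $T_C$ coincides with the onset of spontaneous magnetization. They do show that dilution and its rare regions are not sufficient to produce the reported cusp. An explanation needs a further ingredient, such as long-range couplings, heavy-tailed fields, departure from equilibrium, or a rounded peak too narrow to resolve. The last possibility can be tested. For finite variance, Eq. (2) makes the curvature of $\chi(\varepsilon)/\chi(0)$ at the peak at least $2\chi(0)\mathbb Eh^2$ in magnitude, so the peak sharpens as $\chi(0)$ grows.

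## Methods

**Known results.** Constants $c,C>0$ may depend on $d$, $x$, $T$ and the law of the fields. We use the Griffiths, GHS, FKG and Harris inequalities and the random-cluster representation,[15] together with four further facts.

(i) In arbitrary fields, $0\le\langle s_a;s_b\rangle\le G(a,b)$. The change in $\langle s_a\rangle$ when boundary spins are switched from $-$ to $+$ is largest at zero field.[13]

(ii) Let $u_m$ be the joint cumulant of $m$ spins, with repeated sites allowed. At zero field the odd cumulants vanish, and $(-1)^ku_{2k+2}$ is non-negative and increasing in every coupling.[16,17]

(iii) At zero field the total magnetization $M$ of a finite ferromagnet satisfies $\langle e^{zM}\rangle=\prod_j(1+z^2/\alpha_j^2)$, with $0<\alpha_1\le\alpha_2\le\dots$.[18,19] Its even cumulants therefore obey $|\kappa_m|=2(m-1)!\sum_j\alpha_j^{-m}$.

(iv) The undiluted magnet has finite susceptibility exactly when $T>T_G$.[14,20] There the series $\sum_k\frac{z^{2k}}{(2k)!}\sum|u_{2k+2}(0,\cdot)|$ has positive radius of convergence.[19,21] For $T<T_G$, cubes $B$ with free boundary satisfy $\langle M^2\rangle\ge c|B|^2$.[22]

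Fixing the spins in a set $A$ to $+$ puts a field on their neighbours. At $\varepsilon=0$, GHS concavity then gives, for $z\notin A$,

$$\langle s_z\rangle^{+\text{ on }A}\le K\sum_{(w,a)}G_{\Lambda\setminus A}(z,w), \tag{4}$$

where the sum is over bonds joining $w\notin A$ to $a\in A$. By Griffiths' inequality, the left side bounds $\langle s_zs_v\rangle$ for every $v\in A$.

**Proof of Theorem 1.** We use the backbone expansion.[23] Let $E$ be the set of bonds of $\Lambda$. Put $t_{ij}=n_in_j\tanh K$ and $t_\omega=\prod_{e\in\omega}t_e$. Let $Z_E$ be the sum of $t_\omega$ over bond sets $\omega\subset E$ with all degrees even. For $z\ne0$, $Z_EG_\Lambda(0,z)$ is the same sum over sets whose odd sites are $0$ and $z$.

Given such an $\omega$, walk from $0$ as follows. At each site, test the untested incident bonds in a fixed order, and cross the first that belongs to $\omega$. By parity the walk cannot stop before reaching $z$. An initial piece $\gamma$ of the walk determines its set $\tilde\gamma$ of tested bonds, and it occurs exactly when $\omega\cap\tilde\gamma=\gamma$. Define

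$$\rho(\gamma)=t_\gamma\,Z_{E\setminus\tilde\gamma}/Z_E .$$

We have $Z_E/Z_{E\setminus\tilde\gamma}=\langle\prod_{ij\in\tilde\gamma}(1+t_{ij}\sigma_i\sigma_j)\rangle_{E\setminus\tilde\gamma}$, which increases in every $t_e$ by Griffiths' inequalities. Hence $\rho(\gamma)$ decreases with $\Lambda$. It vanishes unless the sites of $\gamma$ are occupied, and it decreases in all the other occupation variables.

Let $\mathcal P_N$ be the set of possible pieces that end on first reaching their $(N+1)$th distinct site. Put $a_N=\lim_\Lambda\sum_{\gamma\in\mathcal P_N}\mathbb E\rho(\gamma)$. Stopping the walk on its first arrival at $z$ shows that

$$\sum_{N\ge1}\sum_{\gamma\in\mathcal P_N}\rho(\gamma)=\sum_{z\ne0}G_\Lambda(0,z).$$

Thus $\sum_Na_N\le\chi(0)<\infty$. As the harmonic series diverges, some $N$ satisfies $2dK(N+1)a_N\le\frac12$.

For $|z|_1>N$, stop the walk in $\mathcal P_N$. Writing $v$ for the endpoint of $\gamma$ and $A$ for its set of sites, Griffiths' inequality and Eq. (4) give

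$$G_\Lambda(0,z)=\sum_{\gamma\in\mathcal P_N}\rho(\gamma)\langle\sigma_v\sigma_z\rangle_{E\setminus\tilde\gamma}\le K\sum_{\gamma\in\mathcal P_N}\sum_{(w,a)}\rho(\gamma)\,G_{\Lambda\setminus A}(w,z).$$

Condition on $A$ being occupied. Then $\rho(\gamma)$ decreases in the remaining occupation variables, while $G_{\Lambda\setminus A}$ increases in them and does not depend on those in $A$. Harris' inequality gives

$$\mathbb E[\rho(\gamma)\, G_{\Lambda\setminus A}(w,z)]\le\mathbb E\rho(\gamma)\;\mathbb EG(w,z).$$

There are at most $2d(N+1)$ bonds $(w,a)$, so letting $\Lambda\uparrow\mathbb Z^d$ yields

$$\mathbb EG(0,z)\le\tfrac12\max_{|w|_1\le N+1}\mathbb EG(0,z-w).$$

Iteration proves exponential decay.

For $T_C<T_G$ we use a comparison in the spirit of ref. 24. Fix non-adjacent sites $a,b$, and multiply the weights $t_e$ at a third, occupied site $i$ by $\lambda\in[0,1]$. Let $f(\lambda)$ be the resulting $\langle\sigma_a\sigma_b\rangle$. Summing over $\sigma_i$ gives

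$$f(\lambda)-f(0)=\frac{\sum_S\lambda^{|S|}t_S\langle\sigma_a\sigma_b;\sigma_S\rangle_0}{\sum_S\lambda^{|S|}t_S\langle\sigma_S\rangle_0}.$$

Here $S$ runs over even sets of neighbours of $i$, $t_S=\prod_{j\in S}t_{ij}$, and the subscript $0$ means $\lambda=0$. All terms are non-negative, so $\lambda=x^{1/(2d)}$ gives $f(\lambda)\ge xf(1)+(1-x)f(0)$.

Replace each $n_i$ with $i\ne a,b$ by this $\lambda$ in turn. It follows that $\mathbb EG(a,b)$ is at most the undiluted correlation with $\tanh K$ reduced to $x^{1/(2d)}\tanh K$. By (iv), this is summable for $T$ slightly below $T_G$. ∎

**Clustering in arbitrary fields.** From now on $T>T_C$. We follow the method of Lebowitz.[25] For a list of sites $S$, write $s_S=\prod_{a\in S}s_a$. Both functions $\sum_{a\in S}s_a\pm s_S$ are increasing, so FKG and (i) give, in any fields,

$$|\langle s_{S};s_{S'}\rangle|\le\sum_{a\in S,\,b\in S'}G(a,b). \tag{5}$$

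A list of $m$ sites with sup-norm diameter $D>0$ splits into two groups at distance at least $D/m$. Let $\eta$ be the smaller of $1$ and the sum of $G$ between the groups, with $\eta=1$ if $D=0$. Theorem 1 gives

$$\mathbb E\eta^2\le\mathbb E\eta\le Cm^2e^{-cD/m}. \tag{6}$$

Consider a fixed polynomial in the moments of these spins that vanishes when the two groups are independent. By Eq. (5), it is $O(\eta)$ uniformly in the fields and in $\Lambda$. For $u_m$, the sum of the absolute coefficients, each weighted by its degree, is the number of ordered partitions of $m$ objects. Hence $|u_m|\le m^m\eta$.

Similarly, FKG, (i), Eq. (4) and Theorem 1 show that a boundary at distance $R$ changes a moment of $m$ spins by at most $Cme^{-cR}$ in mean, uniformly in the fields. All the infinite-volume limits therefore exist.

**Proof of Theorem 2.** (a) Reversing all spins shows that $\chi$ is even. In finite volume,

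$$\partial_\varepsilon^k\chi=\sum_{j,i_1,\dots,i_k}\mathbb E\big[h_{i_1}\cdots h_{i_k}\,u_{k+2}(0,j,i_1,\dots,i_k)\big]. \tag{7}$$

By Hölder's inequality and Eq. (6), the terms have a summable bound independent of $\Lambda$ and $\varepsilon$. The limit is therefore infinitely differentiable and satisfies Eq. (7).

(b) Let $\Phi=\langle s_0;s_j\rangle$. Let $O_i$ set the field at $i$ to zero, and let $O_i+\Delta_i$ average over that field. Order the sites and expand $\prod_i(O_i+\Delta_i)\Phi$, grouping terms by the last two factors $\Delta$. This gives three contributions:

- the zero-field value of $\Phi$;
- terms $\Delta_i\Phi$, with all other fields zero;
- terms $\Delta_i\Delta_l\Phi$ for $i<l$, with each other field either zero or averaged.

A field at $i$ reweights the measure by $1+\tau s_i$, where $\tau=\tanh(\varepsilon h_i)$. If it is the only field, spin reversal gives exactly

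$$\Phi=G_\Lambda(0,j)-\tau^2G_\Lambda(0,i)G_\Lambda(i,j).$$

Averaging and summing over $i,j$ gives $-\mu\,\mathbb E\chi_{\rm loc}^2$ in the limit, by translation invariance.

For the remainder, regard $\Phi$ as a function of the parameters $\tau,\tau'\in[-1,1]$ at $i,l$. Since the fields are symmetric,

$$|\Delta_i\Delta_l\Phi|\le\tfrac14\mu^2\sup|\partial_\tau^2\partial_{\tau'}^2\Phi| .$$

Let $\nu$ be the Gibbs measure with the fields at $i,l$ removed. The derivative is a polynomial in $\tau,\tau'$ and the $\nu$-moments of $s_0,s_j,s_i,s_l$, divided by a power of $\langle(1+\tau s_i)(1+\tau's_l)\rangle_\nu$. This denominator is at least $c$, because each sign pattern of $\sigma_i,\sigma_l$ has $\nu$-probability at least $c$.

The polynomial vanishes whenever the four spins form two independent groups. Indeed, if $0$ and $j$ are separated then $\Phi=0$, and otherwise $\Phi$ is independent of $\tau$ or of $\tau'$. So the derivative is $O(\eta)$, and Eq. (6) makes the total remainder $O(\mu^2)$. This proves Eq. (2).

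Finally,

$$\mu=\int_0^\infty\mathbb P(|h|>y/|\varepsilon|)\,d(\tanh^2y).$$

A tail of order $1/y$ thus gives $\mu\asymp|\varepsilon|$, and dominated convergence gives the coefficient quoted in the text. Conversely, suppose $\mu\asymp|\varepsilon|$. The range $y<1$ shows that $\mathbb P(|h|>y)\le C/y$. The range $y<\delta$ then contributes at most $2C\delta|\varepsilon|$, and the rest at most $\mathbb P(|h|>\delta/|\varepsilon|)$. A small fixed $\delta$ gives the matching lower bound. ∎

**Proof of Theorem 3: lower bound.** Rescale so that $|h|\le1$. Every monomial in the $h_i$ has non-negative mean. By (ii) and Eq. (7), $c_k$ is therefore a sum of non-negative terms, increasing in $\Lambda$ and in the couplings.

Keep only $j=0$, for which $\langle s_0;s_0\rangle=n_0-\langle s_0\rangle^2$. In finite volume,

$$\langle s_0\rangle=\sum_{r\ \rm odd}(-1)^{(r-1)/2}P_r(h)\,\varepsilon^r,\qquad P_r(h)=\frac1{r!}\sum_{i_1,\dots,i_r}|u_{r+1}(0,i_1,\dots,i_r)|\,h_{i_1}\cdots h_{i_r}.$$

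For odd $k$ it follows that

$$c_k\ge\sum_{r+r'=2k}\mathbb E[P_rP_{r'}]\ge\mathbb EP_k^2 .$$

Take a cube $B\ni0$. Retain only indices in $B$ and the event that $B$ is fully occupied. By (ii), $\mathbb EP_k^2\ge x^{|B|}\,\mathbb E(P_k^B)^2$, where $P_k^B$ belongs to the isolated undiluted cube.

This is now the mean of a square, so we may also restrict the fields. Choose $y>0$ with $p=\mathbb P(h\ge y)>0$. With probability $p^{|B|}$ all fields in $B$ are at least $y$, and then $P_k^B(h)\ge y^kP_k^B(\mathbf 1)$. The average of $P_k^B(\mathbf 1)$ over the position of the origin in $B$ is $|\kappa_{k+1}|/(k!\,|B|)$. Choosing the best position and using (iii), we obtain

$$c_k\ge(xp)^{|B|}\,y^{2k}\,|B|^{-2}\,\alpha_1(B)^{-2k-2}. \tag{8}$$

Put $z=\alpha_1$ in (iii), and use $\log(1+q)\ge q\log2$ for $0\le q\le1$. This gives

$$\tfrac12(\log2)\,\alpha_1^2\langle M^2\rangle\le\log\langle e^{\alpha_1M}\rangle\le\alpha_1|B|,$$

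so $\alpha_1(B)\le3|B|/\langle M^2\rangle$.

For $T\le T_G$, (iv) implies that $\alpha_1(B)\to0$ as $B$ grows. Equation (8) gives $\limsup c_k^{1/(2k)}\ge y/\alpha_1(B)$ for every $B$, so the radius of convergence is zero. For $T<T_G$ we have $\alpha_1(B)\le C/|B|$. Taking $k\le|B|\le2^dk$ gives the lower bound in Eq. (3).

For $T>T_G$, (ii) bounds the Taylor series of every finite sample, term by term, by the convergent series in (iv). Each sample equals its series on a fixed interval, and dominated convergence shows that $\chi$ is analytic at $0$.

Equation (8) also holds for the coefficients $c_k^{\rm u}$ of the uniform field $h\equiv1$. For fields $h_i+\lambda$, the coefficient of $\varepsilon^{2k}$ is a polynomial in $\lambda$ of degree $2k$, with leading coefficient $\pm c_k^{\rm u}$. By Pólya's inequality,[26] its modulus is at most $r^{2k}$ on a set of measure at most $4r/(c_k^{\rm u})^{1/(2k)}$. For $T\le T_G$ this tends to zero along a subsequence. Taking the union over integers $r$, the series has positive radius only for a null set of $\lambda$.

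**Proof of Theorem 3: upper bound.** Put $m=2k+2$ and $R=m^3$, and let $\Lambda$ be the cube of radius $2R$. We have $(2k)!\,c_k\le\mathbb E\sum|u_m(0,\cdot)|$. By Eq. (6), lists of diameter greater than $R$ contribute at most

$$\sum_{D>R}(2D+1)^{dm}\,Cm^{m+2}e^{-cD/m}.$$

Evaluating the other cumulants in $\Lambda$ costs at most $(2R+1)^{dm}Cm^{m+1}e^{-cR}$. Both errors tend to zero. By (ii) and (iii), for large $k$,

$$c_k\le1+\frac{\mathbb E|\kappa_m(\Lambda)|}{(2k)!}\le1+(2k+1)|\Lambda|^2\,\mathbb E\,\alpha_1(\Lambda)^{-2k}. \tag{9}$$

It remains to keep the Lee–Yang zeros away from the origin. Let $\phi_W$ be the free random-cluster measure on a set $W$ of occupied sites, and let $\phi$ be that on all occupied sites of $\Lambda$.

Tile the lattice by cubes $Q$ of side $\ell=\lceil C\log|\Lambda|\rceil$. Let $Q^+$ be the concentric cube of side $3\ell$, and put $L=(3\ell)^d$. Call $Q$ *crossed* if an open path joins it to the outside of $Q^+$. Let $X$ count the crossed cubes.

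Given all bonds with no end in $Q^+$, the crossing probability is at most the sum over $Q$ of the magnetizations in $Q^+$ with $+$ boundary. This bound depends only on the occupations in $Q^+$. By Eq. (4) and Theorem 1, its mean is at most $q=C\ell^de^{-c\ell}$.

Divide the cubes into $4^d$ classes in which the $Q^+$ are separated. Any $r$ cubes of one class are all crossed with averaged probability at most $q^r$. Hölder's inequality then gives

$$\mathbb E\,\phi[e^X]\le(1+e^{4^d}q)^{|\Lambda|}\le2,$$

provided the constant in $\ell$ is large. Thus $V=1+\lfloor\log\phi[e^X]\rfloor$ satisfies $\phi[e^X]\le e^V$ and $\mathbb EV^{2k}\le2e\,(2k)!$.

We claim that $\alpha_1(\Lambda)\ge\theta:=1/(256L^2V)$. The proof is an induction on the volume, related to those of refs 27 and 28. Fix $|z|\le\theta$ and $\delta=1/(8L)$, and put

$$F_W=\langle e^{zM}\rangle_W=\phi_W\Big[\prod_{\text{clusters }\mathcal C}\cosh(z|\mathcal C|)\Big].$$

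We show that $F_W\neq0$, and that $|F_{W\setminus A}|\le e^\delta|F_W|$ whenever $|A|\le V$. This is clear for empty $W$.

Take a non-empty $A\subset W$ with $|A|\le V$. Couple $\phi_W$ and $\phi_{W\setminus A}$ monotonically, revealing bond by bond the union $U$ of the clusters that meet $A$ in the larger configuration. Outside $U$, both configurations have conditional law $\phi_{W\setminus U}$. Inside $U$, each product of hyperbolic cosines differs from $1$ by at most $e^{\theta|U|}-1$. Hence

$$|F_W-F_{W\setminus A}|\le2\,\phi_W\big[(e^{\theta|U|}-1)\,|F_{W\setminus U}|\big].$$

Each cluster lies either in a single $Q^+$ or in the union of the crossed cubes. Therefore $|U|\le LV\xi$, where $\xi=1+X/V$. We can remove $U\setminus A$ in at most $2L\xi$ pieces of size at most $V$, so the induction hypothesis gives $|F_{W\setminus U}|\le e^{\xi/4}|F_{W\setminus A}|$. Also $\theta|U|\le\delta\xi/32\le\xi/4$.

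Since $X$ is increasing, stochastic domination and Jensen's inequality give $\phi_W[e^\xi]\le e^2$. Using $\xi\le e^{\xi/2}$,

$$\Big|\frac{F_W}{F_{W\setminus A}}-1\Big|\le\frac\delta{16}\,\phi_W[\xi e^{\xi/2}]\le\frac{e^2\delta}{16}<\frac\delta2 .$$

This closes the induction and proves the claim.

Consequently $\mathbb E\,\alpha_1^{-2k}\le2e\,(256L^2)^{2k}(2k)!$. Since $|\Lambda|$ is polynomial in $k$ and $L=O(\log^dk)$, Eq. (9) gives the upper bound in Eq. (3). ∎
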